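# Poles and Large-Degree Limit of the Rational Solutions of a $q$-Difference Painlevé III Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kajiwara expressed rational solutions of a $q$-difference Painlevé III equation by $N\times N$ determinants. For $|q|\ne1$ and a non-resonant parameter, we show that his formula is in lowest terms, and we locate the zeros of the determinants uniformly in $N$. We also obtain the limit of the solutions as $N\to\infty$.

## 1 Introduction

We study the $q$-difference Painlevé III equation ($q$-P$_{\rm III}$) [KNY1, KK],
$$
f_1(qz)=\frac{q^{2N}}{f_0f_1}\,\frac{1+zf_0}{z+f_0},\qquad
f_0(z/q)=\frac{q^{2N}}{f_0f_1}\,\frac{y/z+f_1}{1+(y/z)f_1},\tag{1.1}
$$
where $f_i=f_i(z)$ are the unknown functions and $y\in\mathbb C^*$, $N\in\mathbb Z$ are parameters. For each $N$, Kajiwara [K] found a rational solution and wrote it in terms of a determinant $\phi_N(y,z)$ of Jacobi–Trudi type. Similar formulas are known for $q$-P$_{\rm IV}$, $q$-P$_{\rm V}$ and $q$-P$_{\rm VI}$ [KNY2, Mas, TM].

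Such a formula does not tell us whether its factors cancel, where the poles are, or how the solution behaves for large $N$. For the differential equation P$_{\rm III}$ much is known about these questions [BMS, BM, BLMP, CLL]. Joshi and Roffelsen [JR, Section 6] state as an open problem the extension of the analysis of pole distributions of rational solutions to $q$-Painlevé equations. Pole arrays for $q$-P$_{\rm II}$ were recently obtained in [H], in a limit of the independent variable. We know of no earlier result for large degree.

Our aim is to answer these questions for (1.1) with $q$ fixed. We label the $N(N+1)/2$ zeros of $\phi_N$ by the lattice points of a triangle and determine each of them up to a bounded factor. All but $O(N)$ of them lie very close to the progressions $-q^{\mathbb Z}$ and $-q^{\mathbb Z}y$, and we give their displacements asymptotically by an explicit product. We also show that Kajiwara's formula has a limit as $N\to\infty$, in which convergent series replace the determinants.

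Section 2 recalls the differential case. The results are stated in Section 3, where the formula for the zeros is reduced to a two-term approximation of $\phi_N$. This approximation is proved in Section 4, and Section 5 completes the proofs. Four auxiliary lemmas are proved in the appendix.

## 2 Rational solutions of P$_{\rm III}$

The equation
$$
u''=\frac{(u')^2}{u}-\frac{u'}x+\frac{4(N+s)u^2+4(N-s)}{x}+4u^3-\frac4u
$$
has a rational solution $u_N(x;s)$ built from the Umemura polynomials, which are determinants of Jacobi–Trudi type [KM]. For $s\notin\mathbb Z+\frac12$ and large $N$, its poles and zeros fill an eye-shaped domain in the plane of $x/N$ [BMS, BM]. Near the origin the following holds.

**Theorem 1 ([BLMP]).** *Let $s\notin\mathbb Z+\frac12$. There is a solution $U$ of P$_{\rm III}$ of type $D_8$ such that $u_N(x/N;s)$ tends to $U(x)$ along even $N$ and to $-1/U(x)$ along odd $N$, away from the zeros and poles of $U$.*

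These results are quoted only for comparison. For fixed $q$ we shall find discrete clusters of poles, and a limit that depends on $N$ modulo three.

## 3 Rational solutions of $q$-P$_{\rm III}$

Let $0<|q|<1$; the case $|q|>1$ is treated in Remark 1. We put
$$
\rho=|q|,\qquad \ell(u)=\frac{\log|u|}{\log\rho},\qquad d(n)=\frac{n(n+1)}2,\qquad (u;q)_n=\prod_{i=0}^{n-1}(1-uq^i),
$$
and call $\ell(u)$ the *level* of $u$. We write $A\asymp B$ if $|A/B|$ is bounded above and below by positive constants.

**Theorem 2 ([K]).** *Define $p_k$ by*
$$
\sum_{k\in\mathbb Z}p_kt^k=\frac{(-(1-q)t;q)_\infty}{((1-q)yt;q)_\infty((1-q)zt;q)_\infty},
$$
*and let $\phi_N(y,z)=\det(p_{N+1-2i+j})_{i,j=1}^N$, $\phi_0=1$. For $N\ge1$, equation (1.1) is solved by*
$$
f_0=q^N\frac{\phi_{N-1}(y,z)\phi_N(y/q,z)}{\phi_{N-1}(y/q,z)\phi_N(y,z)},\qquad
f_1=\frac{\phi_{N-1}(y/q,z/q)\phi_N(y,z)}{\phi_{N-1}(y,z)\phi_N(y/q,z/q)}.\tag{3.1}
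$$
*Moreover,*
$$
\phi_{N+1}(y/q,z)\phi_{N-1}(y,z)-\phi_{N+1}(y,z)\phi_{N-1}(y/q,z)=\tfrac{1-q}{q}\,y\,\phi_N(y/q,z)\phi_N(y,z),\tag{3.2}
$$
$$
q^{2N}y\phi_N(y/q,z)\phi_N(y,z)+q^N(1+z)\phi_N(y,qz)\phi_N(y/q,z/q)=\tfrac{1-q^{2N+1}}{1-q}\phi_{N+1}(y,z)\phi_{N-1}(y/q,z).\tag{3.3}
$$

Negative $N$ is covered in [K] by $\phi_N=\pm\phi_{-N-1}$, so we take $N\geq1$.

We first make a symmetry visible. For $(x_1,x_2,x_3)=(x,y,z)$, call the numbers $x_\alpha q^i$ ($i\ge0$) *sites*. Let $\tau_N(x,y,z)$ be the Schur function of $\delta_N=(N,\dots,1)$ evaluated at all the sites. This is a $q$-Schur function in the sense of [KNY2]. It is symmetric and homogeneous of degree $d(N)$.

Since $\delta_N$ has no even hooks, its Schur function involves only odd power sums. For odd $k$, the generating function in Theorem 2 has power sums $(1-q)^k(1+y^k+z^k)/(1-q^k)$. Hence
$$
\phi_N(y,z)=(1-q)^{d(N)}\tau_N(1,y,z).\tag{3.4}
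$$
For the same reason, the hook-content formula [Mac, I.3, Ex. 3] gives
$$
\tau_N(x,y,0)=\prod_{j=1}^N\frac{1}{(q;q^2)_j}\prod_{a+b=j-1}(q^ax+q^by).\tag{3.5}
$$
In particular, $\phi_N$ has degree $d(N)$ in $z$.

For example,
$$
(1+q+q^2)\phi_2=q(1+y+z)^3+(1-q)^2(1+y)(1+z)(y+z).
$$
For small $q$, two zeros are near $-y$ and $-1$, and the third is of order $1/q$. To describe the general pattern, let
$$
\Delta_N=\{(a,b,c)\in\mathbb Z_{\ge0}^3:\ a+b+c=N-1\},\qquad
\zeta_{abc}=\begin{cases}-q^{b-c}y,&a>b,\\-q^{a-c},&a\le b.\end{cases}
$$
For $a>b$ put
$$
E_{abc}(y)=-\frac{(-q;q)_\infty^2\,\eta^3}{q^2\,(q^2;q^2)_b\,(q^2;q^2)_c\,(q^4\eta^{-2};q^2)_{a-1}},\qquad\eta=\frac{q^{a-b}}y,\tag{3.6}
$$
and for $a<b$ put $E_{abc}(y)=E_{bac}(1/y)$. Our main result is the following.

**Theorem 3.** *Let $y\in\mathbb C^*\setminus\pm q^{\mathbb Z}$. There is a constant $K$ such that the following hold for every $N\ge1$. Both $K$ and the implied constants depend only on $q$ and $y$.*

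1. *The fractions (3.1) are in lowest terms. Thus $f_0$ and $f_1$ have degree exactly $N^2$ in $z$.*
2. *The zeros of $\phi_N$ can be labelled so that*
$$
\phi_N(y,z)=\phi_N(y,0)\prod_{(a,b,c)\in\Delta_N}\Bigl(1-\frac z{z_{abc}}\Bigr),\qquad z_{abc}\asymp\zeta_{abc}.
$$
3. *In this labelling, if $|a-b|\ge K$, then $z_{abc}$ is a simple zero and*
$$
\frac{z_{abc}}{\zeta_{abc}}-1=E_{abc}\bigl(1+O(\rho^{|a-b|})\bigr),\qquad E_{abc}\asymp\rho^{(a-b-\ell(y))^2}.\tag{3.7}
$$

**Remark 1.**

1. By part 1, the poles of $f_0,f_1$ are exactly the zeros of the denominators in (3.1), and their zeros are those of the numerators. The theorem therefore describes all of them.

2. Fix a small $\epsilon>0$. For $\zeta=-q^k$ or $-q^ky$, the disc $|z/\zeta-1|<\epsilon$ contains
$$
\tfrac13\max\{0,\min(N+k,N-2k)\}+O(1)
$$
zeros of $\phi_N$, uniformly in $N$ and $k$. Each annulus $k\le\ell(z)<k+1$ contains only $O(1)$ zeros outside such discs. Indeed, the displayed number counts the triples with $\zeta_{abc}=\zeta$, and triples with bounded $|a-b|$ give $O(1)$ zeros per annulus. Consequently, the numbers $\ell(z_{abc})/N$ have the limiting density $\frac43\min(1+t,1-2t)$ on $[-1,\frac12]$.

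3. For odd $k$, the factor $(1-q)^k/(1-q^k)$ is invariant under $q\to1/q$, and hence so is $\phi_N$. The theorem thus covers $|q|>1$ as well, with $q$ replaced by $1/q$ in parts 2 and 3.

We turn to the limit $N\to\infty$. For a finite set $S$ of sites put
$$
\sigma(S)=\prod_{u\in S}u,\qquad D(S)=\sigma(S)\prod_{\{u,v\}\subset S}(u+v).
$$
For $n=(n_1,n_2,n_3)\in\mathbb Z_{\ge0}^3$, let $|n|=n_1+n_2+n_3$ and $S_n=\{x_\alpha q^i:0\le i<n_\alpha\}$.

For generic $\xi\in(\mathbb C^*)^3$, let $X_+=\{\xi_\alpha q^i:i\ge0\}$ and $X_-=\{\xi_\alpha q^i:i<0\}$. Put $\chi=\pm1$ on $X_\pm$. For a finite set $J\subset X_+\cup X_-$ define
$$
A(J)=\prod_{u\in J\cap X_+}u\ \prod_{u\in J}U(u)^{\chi(u)}\prod_{\{u,v\}\subset J}\langle u,v\rangle^{\chi(u)\chi(v)},
$$
where
$$
\langle u,v\rangle=-\frac{(u-v)^2}{u+v},\qquad
U(u)=\prod_{v\in X_-\setminus\{u\}}\Bigl(1-\frac uv\Bigr)\prod_{v\in X_+\setminus\{u\}}\frac{u+v}{u-v}.
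$$
For $r\in\mathbb Z$ we set
$$
T_r(\xi)=\Biggl(\prod_{u\in X_-,\,v\in X_+}\frac{u+v}{u-v}\Biggr)\sum_{J:\ \sum_{u\in J}\chi(u)=r}A(J).\tag{3.8}
$$

**Theorem 4.** *Fix $r\in\mathbb Z$.*

1. *The series (3.8) converges absolutely if no ratio $\xi_\alpha/\xi_\beta$ $(\alpha\ne\beta)$ lies in $\pm q^{\mathbb Z}$. The function $T_r$ extends holomorphically to $\Omega=\{\xi:\xi_\alpha/\xi_\beta\notin-q^{\mathbb Z}\}$. As $\min n_\alpha\to\infty$, with $x_\alpha=q^{-n_\alpha}\xi_\alpha$,*
$$
\tau_{|n|+r}(x_1,x_2,x_3)=D(S_n)\,\sigma(S_n)^r\bigl(T_r(\xi)+O(\rho^{\min n_\alpha})\bigr)\tag{3.9}
$$
*locally uniformly on $\Omega$.*

2. *Let $y\in\mathbb C^*\setminus\pm q^{\mathbb Z}$ and write $T_r(y,z)=T_r(1,y,z)$. Then $T_r(y,\cdot)\not\equiv0$. For $N=3m+r$ and $m\to\infty$,*
$$
q^{-2m}f_0=q^r\frac{T_{r-1}(y,z)T_r(y/q,z)}{T_{r-1}(y/q,z)T_r(y,z)}+O(\rho^m),\qquad
q^{-2m}f_1=\frac{T_{r-1}(y/q,z/q)T_r(y,z)}{T_{r-1}(y,z)T_r(y/q,z/q)}+O(\rho^m),
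$$
*locally uniformly in $z$ wherever $(1,y,z)\in\Omega$ and the denominators do not vanish.*

**Remark 2.** By Hurwitz's theorem, (3.9) also gives the limiting positions of the zeros that stay outside the clusters. In annuli whose level is far from both $-N$ and $N/2$, they approach the zeros of $T_r$ after rescaling by a power of $q$.

Formula (3.7) follows from a two-term approximation of the determinant. Put
$$
\kappa=\prod_{i\ge1}(q^i;q)_i^{-1}\ne0 .
$$

**Proposition 1.** *Let $y$ be as in Theorem 3, and let $(a,b,c)\in\Delta_N$ with $a-b$ sufficiently large. Then $E=E_{abc}$ satisfies $E\asymp\rho^{(a-b-\ell(y))^2}$. For $z=\zeta_{abc}(1+\varepsilon)$ with $|\varepsilon/E-1|\le\frac12$,*
$$
\tau_N(1,y,z)=\kappa\,D(S_{(a+1,b,c)})\Bigl(1-\frac\varepsilon E+O(\rho^{a-b})\Bigr),\tag{3.10}
$$
*uniformly in $a,b,c$.*

Indeed, $D(S_{(a+1,b,c)})$ has no zero on this disc. By Rouché's theorem $\tau_N$ has exactly one zero there, and it satisfies (3.7). The case $a<b$ follows from $\tau_N(1,y,z)=y^{d(N)}\tau_N(1,1/y,z/y)$.

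Different triples with the same $\zeta_{abc}$ have different values of $|a-b|$. The estimate for $E$ therefore shows that these discs are pairwise disjoint when $K$ is large. We call the triples with $|a-b|\ge K$, and the zeros just found, *regular*.

## 4 Proof of Proposition 1

We write $\tau_N$ as a sum over sets of sites and expand about the largest terms. Recentring at the largest term is a familiar method for $q$-polynomials with $q$ fixed; see, for example, [DIW]. Here the number of summation variables grows with $N$, and many factors vanish together as $\varepsilon\to0$.

In Lemmas 1–3 the sites form at most three progressions, and $u\ne\pm v$ for different sites. Put
$$
B(S)=\prod_{u\in S,\,v\notin S}\frac{u+v}{u-v},\qquad w(S)=D(S)B(S),\qquad e(t)=\max(t,-2t).
$$
The constant $C$ may change from line to line, and never depends on $N$.

**Lemma 1 (Sum formula).** $\tau_N=\sum_{|S|=N}w(S)$, *and the sum converges absolutely.*

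**Lemma 2 (Comparison).** *Suppose that some sites are grouped into disjoint couples $\{u,-(1+\varepsilon)u\}$ with a common $\varepsilon$, $0<|\varepsilon|\le\frac12$. Suppose that all other pairs satisfy $|u\pm v|\ge\gamma\max(|u|,|v|)$ for some $\gamma>0$. Let $\nu(S)$ be the number of couples meeting $S$. Fix a finite set $S_*$, and let $G$ be a primitive of*
$$
g(t)=\max\bigl(1,\#\{u\in S_*:\ell(u)>t\}\bigr).
$$
*Then for $|S|=|S_*|$, with $C=C(\gamma,\rho)$,*
$$
\Bigl|\frac{w(S)}{w(S_*)}\Bigr|\le C^{|S\triangle S_*|}\,|\varepsilon|^{\nu(S)-\nu(S_*)}\prod_{u\in S\setminus S_*}\rho^{G(\ell(u))}\prod_{u\in S_*\setminus S}\rho^{-G(\ell(u))}.\tag{4.1}
$$

We say that $S_*$ is *filled to level $t_1$ with margin $R$* if it contains every site of level $\le t_1-R$ and no site of level $\ge t_1+R$.

**Lemma 3.** *In Lemma 2, suppose that there are no couples and that $S_*$ is filled to level $t_1$ with margin $R$. Let $|S|=|S_*|=N$. Then, with constants depending only on $\gamma,\rho,R$,*
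$$
B(S_*)\asymp1,\qquad\Bigl|\frac{w(S)}{w(S_*)}\Bigr|\le\prod_{u\in S\triangle S_*}C\rho^{e(\ell(u)-t_1)},\qquad|\tau_N|\le C|D(S_*)|.
$$
*If $S$ is also filled to some level with margin $R$, then $D(S)\asymp D(S_*)$.*

**Lemma 4.** *Let $J$ run over the finite subsets of at most three progressions, which may be two-sided. Let $A(J)$ and $A'(J)$ both be bounded in modulus by $C\prod_{u\in J}C\rho^{e(\ell(u)-t_1)}$. Let $M\ge1$. Suppose that whenever all levels in $J$ are at least $t_1-M/2$, we have*
$$
A'(J)=A(J)\prod_{u\in J}h_u,\qquad h_u=1+O\bigl(\rho^M+\rho^{M+\ell(u)-t_1}\bigr).
$$
*Then $\sum A'(J)-\sum A(J)=O(\rho^M)$.*

These four lemmas are proved in the appendix.

Now let $x=1$, fix $y\notin\pm q^{\mathbb Z}$, and for $n\in\mathbb Z_{\ge0}^3$ put
$$
z=-q^{n_2-n_3}y(1+\varepsilon),\qquad\nu_0=\min(n_2,n_3),\qquad M=n_1-n_2-\ell(y).
$$
The couples are $\{yq^{n_2+i},zq^{n_3+i}\}$ for $i\ge-\nu_0$. For small $\varepsilon\ne0$, Lemma 2 applies with $\gamma=\gamma(q,y)$. The set $S_n$ contains $\nu_0$ whole couples and every uncoupled $y$- or $z$-site, and it meets no other couple.

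**Lemma 5.** *For large $M$, each of the two sums*
$$
\sum_{|S|=|n|,\ \nu(S)\le\nu_0}w(S)\quad(\rho^{M^2}\le|\varepsilon|\le\rho^{2M}),\qquad
\sum_{|S|=|n|,\ \nu(S)\ge\nu_0}w(S)\quad(0<|\varepsilon|\le\rho^{M^2})
$$
*equals $\kappa D(S_n)(1+O(\rho^M))$ in the indicated range.*

*Proof.* We first show that only the $x$-sites need to be summed over. Put
$$
t_1=n_1-\tfrac12,\qquad t_2=n_2+\ell(y)-\tfrac12=t_1-M.
$$
Apply Lemma 2 with $S_*=S_n$ and $G(t_1)=0$.

On $[t_2,t_1]$ only $x$-sites contribute to $g$. For almost every $t\ge0$ in this interval, $g(t)$ is the positive integer nearest to $t_1-t$. The part with $t<0$ has bounded length, and there $g(t)=t_1-t+O(1)$. Hence
$$
-2G(t_2)=M^2+O(1),\qquad g(t)\ge M-C\quad(t\le t_2+1).
$$
In both sums $(|\varepsilon|\rho^{-M^2})^{\nu(S)-\nu_0}\le1$, and $|\nu(S)-\nu_0|\le|S\triangle S_n|$. We may therefore replace $|\varepsilon|$ by $\rho^{-2G(t_2)}$ in (4.1).

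The bound then becomes a product of factors $C\rho^{p}$, one for each uncoupled site or couple on which $S$ differs from $S_n$. Writing $\ell,\ell'$ for the levels involved, the exponents $p$ are as follows.

- An $x$-site is added or removed: $p=|G(\ell)|\ge e(\ell-t_1)-C$.
- An uncoupled $y$- or $z$-site is removed, or exactly one member of a couple is removed: $p=-G(\ell)\ge t_1-\ell=M+|\ell-t_2|$.
- Exactly one member of a couple is added: $p=G(\ell)-2G(t_2)\ge M+|\ell-t_2|$.
- A whole couple is added or removed: $p=|G(\ell)-G(t_2)|+|G(\ell')-G(t_2)|\ge M+|\ell-t_2|-C$.

In the last case we used that both levels are at distance at least $\frac12-O(|\varepsilon|)$ from $t_2$, and that $M|\varepsilon|\le1$.

The sum of all possible factors of the first kind is bounded, and the sum of those of the other kinds is $O(\rho^M)$. Hence the sets that differ from $S_n$ at some $y$- or $z$-site contribute $O(\rho^M)w(S_n)$ in total.

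The remaining sets have the form $S=S'\cup Y$, where $S'$ consists of $n_1$ of the $x$-sites and $Y$ is the set of $y$- and $z$-sites of $S_n$. They all have $\nu(S)=\nu_0$. Write $S_n=S'_n\cup Y$, and let $w_0,B_0$ denote $w,B$ for the $x$-sites alone.

Consider a couple $\{v,-v'\}$ disjoint from $S$, where $v'=(1+\varepsilon)v$. For each $u\in S$ it contributes to $B(S)$ the factor
$$
\frac{(u+v)(u-v')}{(u-v)(u+v')}=1-\frac{2uv\varepsilon}{(u-v)(u+v')}.
$$
The product $L(u)$ of these factors over all such couples is $1+O\bigl(|\varepsilon|\min(1,\rho^{t_2-\ell(u)})\bigr)$. From the definition of $w$,
$$
\frac{w(S)}{w(S_n)}=\frac{w_0(S')}{w_0(S_n')}\,\frac{\prod_{u\in S'\setminus S'_n}h(u)}{\prod_{u\in S'_n\setminus S'}h(u)},\qquad h(u)=L(u)\prod_{v\in Y}\Bigl(1-\frac uv\Bigr).
$$
For $\ell(u)\ge t_1-M/2$ we have $h(u)^{\pm1}=1+O(\rho^M+\rho^{M+\ell(u)-t_1})$. Both ratios of weights obey the bound required in Lemma 4, the first by the list above and the second by Lemma 3. By Lemmas 4 and 1, the remaining sets contribute
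$$
w(S_n)\Bigl(\frac{\tau_{n_1}(1,0,0)}{w_0(S_n')}+O(\rho^M)\Bigr).
$$

Next, $\prod_{u\in S_n}L(u)=1+O(M|\varepsilon|)$. The factors of $B(S_n)$ between $Y$ and the unoccupied $x$-sites give $1+O(\rho^M)$. Thus $B(S_n)=B_0(S'_n)(1+O(\rho^M))$, and $B_0(S'_n)\asymp1$. Finally, (3.5) gives
$$
\frac{\tau_{n_1}(1,0,0)}{D(S_n')}=\prod_{i=1}^{n_1}\frac1{(q;q^2)_i(-q;q)_{i-1}}=\prod_{i=1}^{n_1}\frac1{(q^i;q)_i}=\kappa+O(\rho^{n_1}).\tag{4.2}
$$
Since $n_1\ge M-C$, the lemma follows. ∎

*Proof of Proposition 1.* Put $\mu=a-b-\ell(y)$, so that $|\eta|=\rho^\mu$. Since $y\notin\pm q^{\mathbb Z}$ and $a\ge\mu-C$,
$$
(q^4\eta^{-2};q^2)_{a-1}\asymp\prod_{2\le i<\mu}\rho^{-2(\mu-i)}\asymp\rho^{-\mu^2+3\mu}.
$$
Hence $E\asymp\rho^{\mu^2}$.

Apply the first formula of Lemma 5 to $n^+=(a+1,b,c)$, where $M=\mu+1$. Apply the second to $n^-=(a-1,b+1,c+1)$, where $M=\mu-2$. Both conditions on $\varepsilon$ hold for large $\mu$. The couples are the same in the two cases, and $\nu_0$ increases by one. The two sums therefore contain every $N$-element set exactly once, and
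$$
\tau_N=\kappa D(S_{n^+})(1+O(\rho^\mu))+\kappa D(S_{n^-})(1+O(\rho^\mu)).\tag{4.3}
$$

Put $u=yq^b$, $u'=zq^c=-(1+\varepsilon)u$ and $v=q^{a-1}$. Then
$$
\frac{D(S_{n^-})}{D(S_{n^+})}=\frac{u^3\varepsilon(1+\varepsilon)}{q(1+q)v^3}\prod_{s\in S_{(a-1,b,c)}}\frac{(1+u/s)(1+u'/s)}{(1+v/s)(1+qv/s)}.
$$
We have $\sum_s\min(1,|u/s|)=O(\mu)$. Setting $\varepsilon=0$ in the numerators under the product sign thus changes their product by a factor $1+O(\mu|\varepsilon|)$, and yields
$$
(q^4\eta^{-2};q^2)_{a-1}(q^2;q^2)_b(q^2;q^2)_c .
$$
In the denominators, the $y$- and $z$-sites give $1+O(\rho^\mu)$. The $x$-sites, together with the factor $1+q$, give
$$
(-q;q)_{a-1}(-q;q)_a=(-q;q)_\infty^2(1+O(\rho^\mu)).
$$
Since $u^3/(qv^3)=q^2/\eta^3$, the ratio is $-(\varepsilon/E)(1+O(\rho^\mu))$. Substituting this in (4.3) proves (3.10). ∎

## 5 Proofs of Theorems 3 and 4

### Proof of Theorem 3, part 1

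Induction on bilinear equations is the usual way to prove coprimality in the differential case [FOU, CLL]. We use it to prove two statements on $(\mathbb C^*)^3$.

- $(P_N)$: $\tau_N$ and $\tau_{N-1}$ have no common zero.
- $(Q_N)$: $\tau_N$ does not vanish at two points that differ by a factor $q$ in one coordinate.

Both are clear for $N=1$. Assume them for $N$, and suppose that $\tau_{N+1}=\tau_N=0$ at $(1,y,z)$. The point $(1,y/q,z/q)$ is proportional to $(q,y,z)$, so (3.3) and $(Q_N)$ force $z=-1$. The odd power sums of the $x$- and $z$-sites then cancel. This gives $\tau_N(1,y,-1)=\tau_N(0,y,0)\ne0$, a contradiction. Thus $(P_{N+1})$ holds.

If $\phi_{N+1}$ vanished at both $(y,z)$ and $(y/q,z)$, then (3.2) would contradict $(P_{N+1})$. By symmetry and homogeneity, $(Q_{N+1})$ follows.

These statements exclude cancellation in (3.1) at $z\ne0$, and (3.5) excludes it at $z=0$. The degree is $d(N)+d(N-1)=N^2$. ∎

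### Proof of Theorem 3, parts 2 and 3

The regular zeros were constructed in Section 3, and it remains to label the others. All zeros are nonzero, so we may assume that $N$ is large.

Fix a closed interval $I\subset(0,1)$ of positive length, disjoint from $\ell(y)+\mathbb Z$. Enlarge $K$ so that, for regular triples, no point of $I+\mathbb Z$ lies between $\ell(z_{abc})$ and $\ell(\zeta_{abc})$.

*Step 1: a normal family.* Let $k$ be an integer with $-N\le k\le\lceil N/2\rceil$. Give the sites $q^i$, $yq^i$, $zq^i$ the ranks $i$, $i$, $k+i$. Order them by rank, breaking ties in the order $x,y,z$. Let $S_n$ be the set of the first $N$ sites, and put
$$
F_{N,k}(\omega)=\frac{\tau_N(1,y,z)}{D(S_n)},\qquad z=q^k\omega.
$$
By Lemma 3, these functions are locally uniformly bounded on the connected domain $V=\mathbb C^*\setminus(\pm q^{\mathbb Z}\cup\pm q^{\mathbb Z}y)$.

There is a triple in $\Delta_N$ with $K\le a-b\le K+2$ and $b-c=k+O(1)$. To find it, let $k'$ be the integer nearest to $k$ in $[K+3-N,(N-3-K)/2]$. Choose $m\in\{K,K+1,K+2\}$ congruent to $N-1+k'$ modulo 3, and put
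$$
b=(N-1+k'-m)/3,\qquad a=b+m,\qquad c=b-k'.
$$

At $z=\zeta_{abc}(1+\frac32E_{abc})$, the point $\omega$ lies in a fixed compact subset of $V$. Both $S_n$ and $S_{(a+1,b,c)}$ are then filled with bounded margin. By (3.10) and Lemma 3, $|F_{N,k}(\omega)|\ge1/C$ at this point. Thus no sequence of functions $F_{N,k}$ tends to zero locally uniformly.

It follows that each $F_{N,k}$ has a zero-free circle $\ell(\omega)=s\in I$ on which its winding number is $O(1)$. Otherwise, take a sequence of counterexamples to larger and larger bounds. By Montel's theorem a subsequence converges to a nonzero limit. On a circle free of zeros of the limit, the winding numbers are eventually constant, a contradiction.

*Step 2: counting.* Write $1,y,q,qy,\dots$ as $v_1,v_2,\dots$. The numbers $\zeta_{abc}$, with multiplicity, are the numbers $-v_iq^{-c}$ with $i\ge1$, $c\ge0$ and $i+c\le N$. Here $i=2b+2$ if $a>b$, and $i=2a+1$ otherwise. As a polynomial in $z$,
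$$
D(S_n)=\text{const}\cdot z^{d(n_3)}\prod_{i\le N-n_3,\ c<n_3}(v_i+q^cz).
$$

The pairs $(i,c)$ missing from this product are of two kinds. There are $d(n_3)$ pairs with $i>N-n_3$. Since $v_{N-n_3+1}$ comes after $zq^{n_3-1}$ in our order, they satisfy
$$
\ell(v_iq^{-c})\ge k+\tfrac12(i-N+n_3)+(n_3-c)-C.
$$
The other missing pairs have $c\ge n_3$. Since $v_{N-n_3}$ comes before $zq^{n_3}$, they satisfy
$$
\ell(v_iq^{-c})\le k-\tfrac12(N-n_3-i)-(c-n_3)+C.
$$
With $O(1)$ exceptions, the first kind lies inside the circle $\ell(z)=k+s$ and the second lies outside. By Step 1 and the argument principle, the number of zeros of $\phi_N$ inside this circle differs by $O(1)$ from the number of $\zeta_{abc}$ inside it.

*Step 3: the extreme zeros.* For $k=-N$, the function $F_{N,k}$ is a polynomial in $1/\omega$. Its value at $\infty$ is bounded away from zero by (4.2).

For $k=\lceil N/2\rceil$, it is a polynomial in $\omega$, with value $\Phi_N=\tau_N(1,y,0)/D(\{v_1,\dots,v_N\})\ne0$ at the origin. By (3.5),
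$$
\frac{\Phi_N}{\Phi_{N-2}}=\frac{(-q/y;q)_{N-1}(-y;q)_N}{(q;q^2)_N(q;q^2)_{N-1}\prod_{j=N-1}^{N}\prod_{i<j}(1+v_j/v_i)}.
$$
The double product is $(-q;q)_\infty^2(-q/y;q)_\infty(-y;q)_\infty(1+O(\rho^{N/2}))$. Euler's identity $(q;q^2)_\infty(-q;q)_\infty=1$ now gives $\Phi_N/\Phi_{N-2}=1+O(\rho^{N/2})$. Hence $\Phi_N\asymp1$.

Both polynomials are uniformly bounded on a fixed circle. By Cauchy's estimates, they have no zeros in fixed neighbourhoods of $\infty$ and $0$, respectively. Thus all zeros of $\phi_N$ have levels in $[-N-C,N/2+C]$.

*Step 4: labelling.* Remove the regular triples and their zeros. Let $\ell_1\le\dots\le\ell_p$ be the levels of the remaining zeros, and $\ell'_1\le\dots\le\ell'_p$ those of the remaining $\zeta_{abc}$. Both lists lie in $[-N-C,N/2+C]$. By Step 2 and the choice of $K$, their counting functions differ by $O(1)$ at a point of each interval $k+I$.

The triples with $a=b$ give the levels $3a-N+1$, which cross the whole range in steps of three. If $|\ell_j-\ell_j'|$ were large, the counting functions would differ by at least $|\ell_j-\ell_j'|/3-C$ at one of the above points near $\ell_j$. Hence $\ell_j-\ell'_j=O(1)$, and matching the two lists completes the labelling. ∎

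### Proof of Theorem 4

First let $\xi$ range over a compact set on which no ratio $\xi_\alpha/\xi_\beta$ lies in $\pm q^{\mathbb Z}$. The sites are $S_n\cup X_+$, and $S_n\subset X_-$. Rewrite the weight as
$$
w(S)=\prod_{u\in S}\Bigl(u\prod_{v\ne u}\frac{u+v}{u-v}\Bigr)\prod_{\{u,v\}\subset S}\langle u,v\rangle .
$$
Since $\frac{u+v}{u-v}\langle u,v\rangle=v-u$, we obtain for $|S|=|n|+r$
$$
w(S)=w(S_n)\,\sigma(S_n)^r\,A_n(S\triangle S_n),
$$
where $A_n$ is defined like $A$, with $X_-$ replaced by $S_n$. In this proof we take $A$ and $A_n$ to be zero unless $\sum_{u\in J}\chi(u)=r$, and $A_n$ to be zero if $J\not\subset S_n\cup X_+$.

Fix one set $J_0$ with $\sum_{u\in J_0}\chi(u)=r$. Then $A_n(J_0)\to A(J_0)\ne0$, and $S_*=S_n\triangle J_0$ is filled to level $0$ with bounded margin. Lemma 3 gives
$$
D(S_*)\asymp D(S_n)\sigma(S_n)^r,\qquad|A_n(J)|\le C\prod_{u\in J}C\rho^{e(\ell(u))}.\tag{5.1}
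$$
The limit $A(J)$ obeys the same bound, so (3.8) converges absolutely.

Put $M=\min n_\alpha$. If all levels in $J$ are at least $-M/2$, then $A(J)=A_n(J)\prod_{u\in J}h_u$, where
$$
h_u=\prod_{v\in X_-\setminus S_n}(1-u/v)^{\chi(u)}=1+O(\rho^{M+\ell(u)}).
$$
Also, $B(S_n)$ equals the prefactor in (3.8) up to a factor $1+O(\rho^M)$. Lemmas 1 and 4 now yield (3.9).

Next let $\xi^0$ be any point of $\Omega$. The quotient $\tau_{|n|+r}/(D(S_n)\sigma(S_n)^r)$ is holomorphic on $\Omega$. For small $\epsilon$, the torus $|\xi_\alpha/\xi^0_\alpha-1|=\alpha\epsilon$ ($\alpha=1,2,3$) is a compact set of the kind just treated. The maximum principle extends the convergence, with the same rate, to the enclosed polydisc. This proves part 1.

For part 2, take $n=(m,m,m)$ and $\xi=(1,y,z)$. If $T_r(y,\cdot)$ vanished identically, then (3.9), (5.1) and Lemma 3 would give $F_{3m+r,0}\to0$ locally uniformly on $V$. This contradicts Step 1 above.

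By (3.4), (3.9) and homogeneity,
$$
\frac{\phi_N(y,z)}{\phi_{N-1}(y,z)}=c_{m,r}\,(yz)^m\,\frac{T_r(y,z)+O(\rho^m)}{T_{r-1}(y,z)+O(\rho^m)},
$$
where $c_{m,r}\neq0$ does not depend on $y,z$. Substitution in (3.1) gives the stated limits. ∎

## 6 Concluding remarks

For fixed $q$ and $y\notin\pm q^{\mathbb Z}$, the determinant formula of [K] has been sharpened in the following ways.

- It is in lowest terms, and the solutions have degree $N^2$.
- Every pole and zero is determined up to a bounded factor. All but $O(N)$ of them are simple and obey the product formula (3.6), (3.7).
- After rescaling, the solutions converge exponentially fast along each residue class of $N$ modulo three. The limit is (3.1) with the series $T_r$ in place of the determinants.

Theorem 3 does not cover $y\in\pm q^{\mathbb Z}$ or $|q|=1$. Its constants are not uniform as $q\to1$, so it does not describe the passage from the clusters to the eye-shaped domain of P$_{\rm III}$. The problem of [JR] for the $q$-Okamoto polynomials of $q$-P$_{\rm IV}$ is not treated here, since Lemma 1 is special to the staircase partition.

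## A Proof of Lemmas 1–4

For two sites, let $\theta(u,v)$ be one of $u/v$, $v/u$ with modulus at most $1$. Then
$$
\sum_{v\ne u}|\theta(u,v)|\le\frac6{1-\rho}.\tag{A.1}
$$

*Proof of Lemma 1.* We use the classical identity $s_{\delta_N}=P_{\delta_N}$, where $P$ is the Hall–Littlewood function at $t=-1$ [Mac, III.8]. For finitely many sites, its defining formula [Mac, III.(2.2)] reads
$$
P_{\delta_N}=\sum_{(u_1,\dots,u_N)}u_1^Nu_2^{N-1}\cdots u_N\prod_{i<j}\frac{u_i+u_j}{u_i-u_j}\;B(\{u_1,\dots,u_N\}),
$$
summed over sequences of distinct sites. By the Vandermonde formula, the orderings of a given set $S$ add up to $w(S)$.

For fixed $N$ and fixed progressions, (A.1) bounds $B(S)$ independently of $S$ and of the number of sites retained. Also $\sum_{|S|=N}|D(S)|<\infty$. Dominated convergence gives the lemma. ∎

*Proof of Lemma 2.* Put
$$
H(S)=\sum_{u\in S}\ell(u)+\sum_{\{u,v\}\subset S}\min(\ell(u),\ell(v)).
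$$
Then
$$
|w(S)|=\rho^{H(S)}\prod_{\{u,v\}\cap S\ne\emptyset}|1+\theta(u,v)|\prod_{u\in S,\,v\notin S}|1-\theta(u,v)|^{-1}.
$$
For a couple, $1+\theta\asymp\varepsilon$. Every other factor satisfies $\bigl|\log|1\pm\theta|\bigr|\le C|\theta|$. By (A.1), adding or removing one site changes the product of those other factors by a bounded factor. This accounts for $C^{|S\triangle S_*|}|\varepsilon|^{\nu(S)-\nu(S_*)}$.

Let $m(t)$ and $m_*(t)$ count the sites of level $>t$ in $S$ and $S_*$. Since $m_*\le g\le m_*+1$ and $d(j)-d(j-1)=j$, we have $d(m)-d(m_*)\ge g\cdot(m-m_*)$. Therefore
$$
H(S)-H(S_*)=\int_{\mathbb R}\bigl(d(m)-d(m_*)\bigr)dt\ge\int_{\mathbb R}g\cdot(m-m_*)\,dt=\sum_{u\in S}G(\ell(u))-\sum_{u\in S_*}G(\ell(u)).
$$
This proves (4.1). ∎

*Proof of Lemma 3.* The sum of $|\theta(u,v)|$ over $u\in S_*$, $v\notin S_*$ is bounded, so $B(S_*)\asymp1$.

Apply Lemma 2 with $G(t_1)=0$. The function $g$ is at least $1$, and it is bounded on $[t_1-R-2,\infty)$. If $\ell(u)<t_1-R-2$, the sites $qu,q^2u,\dots$ show that $g\ge2$ on $[\ell(u),t_1-R-2]$. These facts give the bound for $w(S)/w(S_*)$.

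The sum of that bound over all $S$ is at most $\prod_u(1+C\rho^{e(\ell(u)-t_1)})$, which is bounded. Hence $|\tau_N|$ and every $|w(S)|$ are at most $C|D(S_*)|$. If $S$ is also filled, we may exchange the roles of $S$ and $S_*$ to obtain $D(S)\asymp D(S_*)$. ∎

*Proof of Lemma 4.* Put $\beta_u=\rho^{e(\ell(u)-t_1)}$. The sum $\sum_u\beta_u$ is bounded, and its part with $\ell(u)<t_1-M/2$ is $O(\rho^M)$. The sets containing such a site therefore contribute $O(\rho^M)$ to either series.

For the other sets, $\bigl|\prod_{u\in J} h_u-1\bigr|\le C^{|J|}\sum_{u\in J}|h_u-1|$. Their total contribution to the difference is at most
$$
C\sum_u\beta_u\bigl(\rho^M+\rho^{M+\ell(u)-t_1}\bigr)\prod_v(1+C\beta_v)=O(\rho^M).\qquad∎
$$
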